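\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathcal{R}_p}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\begin{document}
\title[Optimal $L^p$ stability of the CKN inequalities]{Caffarelli--Kohn--Nirenberg inequalities: optimizers and optimal $L^p$ stability for all exponents and all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do, Lam, Lu and Nguyen proved the stability of the $L^2$-Caffarelli--Kohn--Nirenberg (CKN) inequalities for all weights off the Hardy line, and that of the $L^p$-CKN inequalities for $p\ge2$ in two of the four parameter regions. We extend their theorem to every $1<p<\infty$, all four regions and every interpolation exponent. The sharp CKN constant and the optimizers are characterized by a Riccati equation. The deficit is bounded from above and from below by the square of a gradient distance to the optimizers. We determine the best stability constant, for all weights and all $N\geq2$, up to a factor depending only on $p$ and the interpolation exponent.

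For the weighted $L^p$ distance studied previously, the optimal modulus of stability is $r^2$ when $p\le2$ and $r^p\log(e/r)$ when $p>2$. In the two regions with exponential optimizers we also compute the sharp local stability constant for every $p>1$.
\end{abstract}
\maketitle

\section{Introduction}

The study of stability for sharp functional inequalities goes back to a question of Brezis and Lieb \cite{BL}. Bianchi and Egnell \cite{BE} answered it by showing that the Sobolev deficit dominates the squared gradient distance to the optimizers. For the $L^p$-Sobolev inequality, Figalli and Zhang \cite{FZ} found that the right power is $\max\{2,p\}$. The dependence of the stability constant on the dimension was determined in \cite{DEFFL} for $p=2$ and in \cite{ZZ} for all $p$.

We consider these questions for the Caffarelli--Kohn--Nirenberg inequalities \cite{CKN} with three equal Lebesgue exponents. Throughout the paper,
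\[
N\ge2,\qquad 1<p<\infty,\qquad 0<\theta<1,\qquad a,b\in\R,\qquad \gamma:=1+b-a\ne0,
\]
and $p'=p/(p-1)$. Put
\[
\mathsf A(u)=\int_{\R^N}\frac{|\nabla u|^p}{|x|^{pb}}dx,\qquad
\mathsf B(u)=\int_{\R^N}\frac{|u|^p}{|x|^{pa}}dx,\qquad
\mathsf M(u)=\int_{\R^N}\frac{|u|^p}{|x|^{p(a+\theta\gamma)}}dx.
\]
Let $X$ be the completion of the real space $C_0^\infty(\R^N\setminus\{0\})$ for the norm $(\mathsf A+\mathsf B)^{1/p}$. We denote by $S$ the sharp constant in
\begin{equation}\label{CKN}
\mathsf A(u)^\theta\,\mathsf B(u)^{1-\theta}\ge S\,\mathsf M(u),\qquad u\in X,
\end{equation}
and by $\mathcal U$ the set of functions, including $0$, for which equality holds. The case $\theta=1/p$ is known as the $L^p$-CKN inequality. It contains the Heisenberg and hydrogen uncertainty principles. On the excluded line $\gamma=0$, \eqref{CKN} is the Hardy inequality and has no optimizers.

The parameter regions are distinguished by the signs of $\gamma$ and of
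\[
\eta:=\frac{p(b+1)-N}{p\gamma}.
\]
The following is due to Catrina and Costa \cite{CC} for $p=2$, and to Do, Flynn, Lam and Lu \cite{DFLL} for general $p$.

\begin{theorema}\label{TA}
Let $\theta=1/p$. If $\eta\le0$, then $S=|N-1-(p-1)a-b|/p$ and $\mathcal U=\{ce^{-\lambda|x|^\gamma}:c\in\R,\lambda>0\}$. If $\eta>0$ and $p=2$, then $S=|N-3b+a-3|/2$ and $\mathcal U=\{c|x|^{2b+2-N}e^{-\lambda|x|^\gamma}:c\in\R,\lambda>0\}$.
\end{theorema}

For $u\ne0$ define the relative deficit and the $L^p$ distance by
\[
\delta(u)=\frac{\mathsf A(u)^\theta\mathsf B(u)^{1-\theta}}{S\,\mathsf M(u)}-1,\qquad
d_p(u)^p=\inf_{v\in\mathcal U}\frac{\mathsf M(u-v)}{\mathsf M(u)}.
\]
Stability was first proved for special parameters, see \cite{MV,CFLL,DFLL}. Do, Lam, Lu and Nguyen \cite{DLLN} then obtained the next result, whose first part is their main theorem.

\begin{theorema}\label{TB}
Let $\theta=1/p$.
\begin{itemize}
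\item[(i)] If $p=2$, then for all $a\neq b+1$,
\[
S\delta(u)\ge\min\Big\{|\gamma|,\ \tfrac12\Big(\sqrt{(N-2-2b)^2+4(N-1)}-|N-2-2b|\Big)\Big\}\,d_2(u)^2.
\]
\item[(ii)] If $p\ge2$ and $\eta\le0$, then $\delta(u)\ge c(N,p,a,b)\,d_p(u)^p$.
\end{itemize}
\end{theorema}

Wei and Wu \cite{WW} later proved analogues for an anisotropic radial derivative in the same ranges, and for the $L^p$ uncertainty principle with $p\geq2$. These works do not treat stability for $1<p<2$. For $\eta>0$ and $p\ne2$, even the determination of $S$ and $\mathcal U$ is listed as an open problem in \cite{DLLN}.

Our aim is to give Theorem \ref{TB}(i) for every $p$ and $\theta$, with the strongest possible distance. We first identify the optimizers. Let
\[
m=p(1-\theta),\qquad G(t)=\theta^{-1}\big((1-\theta)e^{pt}+\theta-e^{mt}\big)\ge0 .
\]

\begin{theorem}\label{Topt}
There is a largest $H>0$ for which
\begin{equation}\label{Ric}
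Z'=p\eta Z-(p-1)|Z|^{p'}+H^p(G-1)
\end{equation}
has a solution on all of $\R$, and for this $H$ the solution is unique. Write $Z=|Y|^{p-2}Y$, and let $\phi>0$ solve $\phi'=Y\phi$. Then
\[
S=(|\gamma|H)^{p\theta},\qquad \mathcal U=\{c\,\phi(\gamma\log|\lambda x|):c\in\R,\ \lambda>0\}.
\]
The function $Y$ decreases strictly from $\alpha:=p'\max\{\eta,0\}$ to $-\infty$, and $Z'<0$.
\end{theorem}

If $\eta>0$, then $\phi'$ has a zero of order exactly $1/(p-1)$. So for $p\ne2$ the optimizers are not of the form $|x|^{\kappa}e^{-\lambda|x|^\gamma}$ suggested by Theorem \ref{TA}.

Let $V(\xi)=|\xi|^{(p-2)/2}\xi$, for scalars and vectors, and set
\begin{align*}
d(u)^2&=\inf_{v\in\mathcal U}\frac1{\mathsf M(u)}\int_{\R^N}\frac{|V(u)-V(v)|^2}{|x|^{p(a+\theta\gamma)}}dx,\\
\mathcal D(u)^2&=\inf_{v\in\mathcal U}\bigg(\frac1{\mathsf A(u)}\int_{\R^N}\frac{|V(\nabla u)-V(\nabla v)|^2}{|x|^{pb}}dx+\frac1{\mathsf B(u)}\int_{\R^N}\frac{|V(u)-V(v)|^2}{|x|^{pa}}dx\bigg).
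\end{align*}
For $p=2$ we have $d=d_2$. To describe the stability constant, put
\[
L=1+|\eta|,\qquad \ell=\min\Big\{\frac{\sqrt{N-1}}{|\gamma|},\sqrt L\Big\},\qquad \psi=\phi^pe^{-p\eta t},\qquad \varrho=e^{mt}\psi,
\]
and normalize $\phi$ by $\int_\R\varrho\,dt=1$. Let $\ell_p=\ell$ if $p<2$ and $\ell_p=0$ if $p\ge2$, and define
\[
\chi=\min\{1,e^{\ell t}\},\qquad w=\ell^2(|Y|+\ell_p)^{p-2}\chi\psi,\qquad \Theta=L^{-p}\int_\R w\,dt .
\]
Our main result reads as follows.

\begin{theorem}\label{Tmain}
There are $c,C>0$, depending only on $p$ and $\theta$, such that the following hold for all $N\ge2$ and all $a\ne b+1$.
\begin{itemize}
\item[(i)] For every $u\in X\setminus\{0\}$,
\[
\delta(u)\ge c\,\Theta\,d(u)^2\qquad\text{and}\qquad c\,\Theta\,\mathcal D(u)^2\le\frac{\delta(u)}{1+\delta(u)}\le C\,\mathcal D(u)^2 .
\]
\item[(ii)] Both lower bounds fail if $c\,\Theta$ is replaced by $C\Theta$.
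\item[(iii)] $c\,\ell^2L^{-2}\le\Theta\le C\max\{1,\ell\}^2L^{-2}$.
\end{itemize}
\end{theorem}

By the upper bound in (i), no remainder of larger order than $\mathcal D^2$ is possible near $\mathcal U$. By (iii), when $|\gamma|\le\sqrt{N-1}$ the best constants are comparable to $\min\{L^{-1},(N-1)(\gamma L)^{-2}\}$. This is of order $1/N$ for fixed $a$ and $b$.

Next we pass to norms. Let $\mathcal D_p(u)^p=\inf_{v\in\mathcal U}\big(\mathsf A(u-v)/\mathsf A(u)+\mathsf B(u-v)/\mathsf B(u)\big)$ and
\[
\Phi(r)=r^2\quad(p\le2),\qquad \Phi(r)=r^p\big(\log(e/r)\big)^{p\theta}\quad(p>2).
\]

\begin{theorem}\label{Tnorm}
For every $u\in X\setminus\{0\}$,
\[
\delta(u)\ge c(p,\theta)\,\Theta\,\mathcal D_p(u)^{\max\{2,p\}},\qquad \delta(u)\ge c(N,p,\theta,a,b)\,\Phi(d_p(u)).
\]
Both moduli are optimal: there is a sequence with $0<\delta(u_j)\to0$ along which both inequalities can be reversed up to constant factors.
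\end{theorem}

In particular, for $p>2$ the estimate in Theorem \ref{TB}(ii) can be improved by exactly one logarithm. When the optimizers are exponentials, we also obtain explicit constants.

\begin{theorem}\label{Tloc}
Let $\theta=1/p$, $\eta\le0$ and $n=(N-pa)/\gamma$. Let $\sigma>0$ solve $(p-1)\sigma(\sigma+n-2)=(N-1)/\gamma^2$. Then for every $p>1$,
\[
\lim_{\varepsilon\to0}\ \inf_{0<d(u)\le\varepsilon}\frac{S\delta(u)}{d(u)^2}=\frac{2(p-1)}p\,|\gamma|\min\{2,\sigma\}.
\]
If $p\ge2$, then $S\delta(u)\ge\frac2p|\gamma|\min\{1,\sigma\}\,d(u)^2$ for all $u\in X\setminus\{0\}$.
\end{theorem}

For $p=2$ the last constant is that of Theorem \ref{TB}(i). The choice $b=0$, $a=-1/(p-1)$ gives $\gamma=p'$ and $\sigma=1/p$, and hence the following.

\begin{corollary}[The stability of the $L^p$ uncertainty principle]
Let $1<p\le N$. There is $c(p)>0$, independent of $N$, such that for $u\in X$,
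\[
\|\nabla u\|_p\,\big\||x|^{\frac1{p-1}}u\big\|_p^{p-1}-\frac Np\|u\|_p^p\ge c(p)\inf_{c_0\in\R,\,\lambda>0}\big\|V(u)-V\big(c_0e^{-\lambda|x|^{p'}}\big)\big\|_2^2 .
\]
The sharp local constant is $2/p$.
\end{corollary}

\begin{remark}
We do not give a closed formula for $H$ beyond Theorem \ref{TA}, and we determine the best global stability constant only up to a factor depending on $p$ and $\theta$. It can be much smaller than the local constant. In Theorem \ref{Tloc}, fix $N$ and $p<n<2$ and let $|\gamma|\to\infty$. Then $\Theta\le\ell^p\int\psi\to0$, while $\sigma>2-n$ and $S/|\gamma|$ is fixed.
\end{remark}

The proofs use several known ideas. Uniqueness of the optimizer comes from Picone's identity \cite{AH}, and the form \eqref{simp} of its remainder is the simplified energy of \cite{PTT}. Muckenhoupt's criterion \cite{Mu} was applied to Gamma measures in this context in \cite{WW}. For $p<2$ we pass from an $L^1$-Poincar\'e inequality to an Orlicz one, in the manner of \cite{BH}. The identity \eqref{Breg} is used for the first Dirichlet eigenvalue of the $p$-Laplacian, whose stability is studied in \cite{FT,BK,YZ1,YZ2}. The main work here is to prove a nonlinear weighted Poincar\'e inequality (Theorem \ref{TPoin}) for a profile that is not explicit, uniformly in $N$, $a$ and $b$.

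Section 2 constructs and estimates the optimizer. Section 3 proves the Poincar\'e inequality. Theorems \ref{Tmain} and \ref{Tnorm} are proved in Section 4, and Theorem \ref{Tloc} in Section 5.

\section{Sharp constants and optimizers--Proof of Theorem \ref{Topt}}

Unless stated otherwise, $c$, $C$ and the constants in $\simeq$ depend only on $p$ and $\theta$. Let $\Rp(\xi,\xi')=|\xi'|^p+(p-1)|\xi|^p-p|\xi|^{p-2}\xi\cdot\xi'$. We use the standard equivalences (see \cite{DE})
\begin{equation}\label{equiv}
\Rp(\xi,\xi')\simeq|V(\xi)-V(\xi')|^2\simeq(|\xi|+|\xi'-\xi|)^{p-2}|\xi'-\xi|^2 .
\end{equation}
Their constants do not depend on the dimension, since two vectors lie in a plane.

We work in the variables $t=\gamma\log|x|$ and $\omega=x/|x|$. Let $d\omega$ be the uniform probability measure on $\mathbb S^{N-1}$, $d\mu=e^{-p\eta t}dt\,d\omega$, $Du=(u_t,\gamma^{-1}\nabla_\omega u)$ and $\mathbf e=(1,0)$. Up to the common factor $|\mathbb S^{N-1}|/|\gamma|$, the integrals $\mathsf A,\mathsf B,\mathsf M$ equal $|\gamma|^pA,B,M$, where
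\[
A(u)=\int|Du|^pd\mu,\qquad B(u)=\int|u|^pe^{pt}d\mu,\qquad M(u)=\int|u|^pe^{mt}d\mu .
\]
The distances transform in the same way. Dilations become translations in $t$. They preserve $\delta$ and all the distances, and can give $A/B$ any positive value.

For now, define $H$ by $S=(|\gamma|H)^{p\theta}$. Hardy's inequality reads
\begin{equation}\label{Hardy}
|\eta-j/p|^p\int|u|^pe^{jt}d\mu\le\int|u_t|^pe^{jt}d\mu,\qquad j\in\R .
\end{equation}
Choose $j\in\{m/4,m/2\}$ with $|p\eta-j|\ge m/8$. Apply \eqref{Hardy} to $u$ times a cutoff equal to $1$ for $t\le0$ and to $0$ for $t\ge1$. This gives
\begin{equation}\label{emb}
\int|u|^pe^{mt/2}d\mu\le C\big(A(u)+B(u)\big).
\end{equation}
Since $m/2<m<p$, we get $H\ge c$. Together with Rellich's theorem, \eqref{emb} also shows that $X$ embeds compactly in $L^p(e^{mt}d\mu)$. H\"older's inequality and \eqref{Hardy} with $j=0$ give $H\ge|\eta|$.

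Set
\[
E(u)=A(u)+\frac{H^p}\theta\big((1-\theta)B(u)-M(u)\big)=\int\big(|Du|^p+H^p(G-1)|u|^p\big)d\mu .
\]
We call $u$ \emph{balanced} if $A(u)=H^pB(u)$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{AMGM}
\theta H^{-p}E(u)\ge M(u)\delta(u),\quad\text{with equality if $u$ is balanced.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{Topt}]
{\bf Step 1.} Let $H_r\ge H$ be the analogue of $H$ for radial functions. Take a radial optimizing sequence normalized by $A=H_r^p$ and $B=1$. By compactness there is a radial $\phi\ge0$ in $X$ with $A(\phi)=H_r^p$ and $B(\phi)=M(\phi)=1$. It is $C^1$ and solves
\[
(e^{-p\eta t}|\phi'|^{p-2}\phi')'=H_r^p(G-1)e^{-p\eta t}\phi^{p-1}.
\]
At a zero of $\phi$ we would also have $\phi'=0$. Two integrations would give $\sup_J\phi\le O(|J|^{p'})\sup_J\phi$ on small intervals $J$ around it. So the zero set is open and closed, and $\phi>0$. With $Y=\phi'/\phi$, the function $Z=|Y|^{p-2}Y$ solves \eqref{Ric} with $H_r$ in place of $H$.

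{\bf Step 2.} Let $\tilde Z=|\tilde Y|^{p-2}\tilde Y$ be a global solution of \eqref{Ric} with some constant $\tilde H>0$, and let $\tilde E$ be the corresponding functional. Integration by parts gives Picone's identity
\begin{equation}\label{Pic}
\tilde E(u)=\int\Rp(\tilde Yu\,\mathbf e,Du)\,d\mu\ge0
\end{equation}
for test functions. Since $\Rp(\xi,\xi')\ge c|\xi|^p-C|\xi'|^p$, the map $u\mapsto\tilde Yu$ is bounded from $X$ to $L^p(\mu)$. Hence \eqref{Pic} holds on $X$.

Translating $u$ so that $A=\tilde H^pB$, we obtain $H\ge\tilde H$. Thus $H=H_r$ is the largest admissible constant. If $\tilde H=H$, then \eqref{Pic} with $u=\phi$ gives $\tilde Y=Y$. Moreover, for $u=\phi f\in X$, \eqref{equiv} gives
\begin{equation}\label{simp}
E(u)=\iint\Rp(Yf\mathbf e,Yf\mathbf e+Df)\,\psi\,dt\,d\omega\simeq\iint\mathcal E(f,|Df|)\,\psi\,dt\,d\omega,
\end{equation}
where $\mathcal E(f,r)=(|Y||f|+r)^{p-2}r^2$ is increasing in $r\geq0$. A balanced optimizer has $E(u)=0$, so $f$ is constant. This identifies $\mathcal U$.

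{\bf Step 3.} We have $\psi'=p(Y-\eta)\psi$. Differentiating \eqref{Ric} gives $(\psi Z')'=H^pG'\psi$. The function $G'=\frac m\theta(e^{pt}-e^{mt})$ has the sign of $t$, and $\int G'\psi=0$ because $B(\phi)=M(\phi)$. By \eqref{Ric}, $\psi Z'$ is integrable near $+\infty$, so its limit there is $0$. Therefore
\begin{equation}\label{Stein}
-\psi(t)Z'(t)=H^p\int_t^\infty G'\psi=-H^p\int_{-\infty}^tG'\psi>0 .
\end{equation}
Thus $Y$ decreases strictly and $\psi$ is log-concave. Since $G\to\infty$ at $+\infty$, \eqref{Ric} forces $Y\to-\infty$ there.

The limit $Y(-\infty)$ is finite, since otherwise $Z$ would blow up backward in finite time. As $G(-\infty)=1$, it equals $0$ or $p'\eta$. If $\eta\ne0$, then $\psi$ is integrable by \eqref{Hardy}, so $Y(-\infty)>\eta$. In all cases $Y(-\infty)=\alpha$.
\end{proof}

The rest of this section estimates $\phi$ uniformly in $\eta$.

\begin{lemma}\label{Ltest}
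We have $H\simeq L$ and $0\le H^p-|\eta|^p\le CL^{p-1}$. There is $u_0\in X$ with $\delta(u_0)\le C/L$ and $d(u_0)\ge c$.
\end{lemma}

\begin{proof}
Let $g(t)=\sin(\sqrt L\,t)$ for $|t|\le\pi/\sqrt L$ and $g=0$ elsewhere. Put $u_0=e^{\eta t}g$ and $I=\int|g|^p$. By \eqref{equiv}, and the local integrability of $|\sin|^{p-2}$ when $p<2$,
\[
A(u_0)-|\eta|^pI=\int\Rp(\eta g,\eta g+g')\,dt\le CL^{p-1}I .
\]
As $|g|$ is even, $B(u_0)\le(1+C/L)I$ and $M(u_0)\ge I$. Together with $H\ge\max\{|\eta|,c\}$, this gives the bounds for $H$ and $\delta(u_0)$. Elements of $\mathcal U$ do not change sign, while the positive and negative parts of $u_0$ each carry a fixed fraction of $M(u_0)$. Hence $d(u_0)\ge c$.
\end{proof}

\begin{lemma}\label{LY}
There is $T=T(p,\theta)\ge1$ such that
\begin{gather}
|Y|\le CL(1+e^t)\ \text{ on }\R,\qquad Y\le-3L-cLe^t\ \text{ for }t\ge T,\label{Ybd}\\
-Z'\ge cL^{p-1}e^{mt}\min\{1,|t|+1/L\}\ \text{ for }t\le T.\label{Zlow}
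\end{gather}
\end{lemma}

\begin{proof}
Since $Z'<0$, \eqref{Ric} gives $C(|Y|^p+L^p)\ge H^p(G-1)$. So $|Y|\ge cLe^t$ for large $t$. As $Y<p'L$, the second bound in \eqref{Ybd} follows.

Suppose $Y(t)\le-KL(1+e^t)$ with $K=K(p,\theta)$ large. Then \eqref{Ric} gives $Y'\le-Y^2/2$ on $[t,t+1]$, and $Y$ blows up in this interval. This proves the first bound.

For \eqref{Zlow}, restrict the appropriate integral in \eqref{Stein} to the interval of length $1/L$ adjacent to $t$, on the side away from $0$. There $\psi(s)\simeq\psi(t)$ by \eqref{Ybd}, and $|G'(s)|\ge ce^{ms}\min\{1,|s|\}$.
\end{proof}

Given a base point $t_0$ and a weight $W$, we write $\widehat W(t)=\int_t^\infty W$ for $t>t_0$ and $\widehat W(t)=\int_{-\infty}^tW$ for $t<t_0$.

\begin{lemma}\label{Llarge}
There are $K$ and $L_0\geq K^2$, depending only on $p$ and $\theta$, with the following property. Let $L\ge L_0$, define $t_0$ by $Y(t_0)=\eta$, and put
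\[
\mathcal N=\{|Y|<|\eta|/2\}\subset(-\infty,T),\qquad \mathcal G=\{|t|\le K/\sqrt L\}\setminus\mathcal N,\qquad \Lambda=\sqrt L+|Y-\eta| .
\]
Then:
\begin{itemize}
\item[(i)] $\int_\R\psi\le2$, $\int_{\mathcal N}\psi\le C/L$ and $\int_{\mathcal G}\psi\ge1/2$;
\item[(ii)] $-Z'\ge cL^{p-1}e^{mt}$ on $\mathcal N$;
\item[(iii)] $\widehat W\le CW/\Lambda$ for $W=\varrho$ and for $W=(1+e^t)^p\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I=\int\psi$. Since $A(\phi)=H^p$, $B(\phi)=M(\phi)=1$ and $\int(Y-\eta)\psi=0$,
\[
\int G\psi=I-1,\qquad \int\Rp(\eta,Y)\psi=H^p-|\eta|^pI .
\]
Both integrals are nonnegative, so $1\le I\le1+C/L$ by Lemma \ref{Ltest}. They are therefore at most $C/L$ and $CL^{p-1}$ respectively. Now (i) follows from $G\ge c\min\{1,t^2\}$ and from $\Rp(\eta,Y)\ge cL^p$ on $\mathcal N$.

Equation \eqref{Ric} can be written as
\[
0<-Z'=\Rp(Y,\eta)+H^p-|\eta|^p-H^pG .
\]
Hence $-Z'\ge cL^p$ on $\mathcal N\cap\{|t|\le c_1\}$ for a small $c_1(p,\theta)$. On the rest of $\mathcal N$, (ii) follows from \eqref{Zlow}. The same formula gives $G(t_0)\le C/L$, so $|t_0|\le1$.

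By (i), $\psi(t_0)=\max\psi\ge c\sqrt L$. Log-concavity gives both $\widehat\psi\le I\psi/\psi(t_0)$ and $\widehat\psi\le\psi/(p|Y-\eta|)$. Thus $\widehat\psi\le C\psi/\Lambda$. This implies (iii) for $t<t_0$, because $W/\psi$ is increasing. For $t\ge T$, (iii) holds because $W'/W\le-cLe^t$ and $\Lambda\le CLe^t$. For $t_0<t<T$ we have $\widehat W(t)\le C\widehat\psi(t)+C\psi(T)/L\le CW(t)/\Lambda(t)$.
\end{proof}

\begin{lemma}\label{Lsmall}
Let $\beta=p(\alpha-\eta)$, so that $\beta\ge\alpha\ge0$. If $L\le L_1$, then for $t\le T$,
\[
-Z'\simeq\alpha^{p-1}-Z\simeq e^{mt},\qquad \psi\simeq e^{\beta t},
\]
with constants depending only on $p$, $\theta$ and $L_1$.
\end{lemma}

\begin{proof}
The lower bound for $-Z'$ is \eqref{Zlow}. Define $t_1<T$ by $Y(t_1)=\alpha-m/(2p)$. For $t\le t_1$ we have $\varrho'/\varrho\ge m/2$. So \eqref{Stein} gives $-\psi Z'\le C\int_{-\infty}^t\varrho\le C\varrho$, that is, $-Z'\le Ce^{mt}$.

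Integrating, $c\le\alpha^{p-1}-Z(t_1)\le Ce^{mt_1}$, so $t_1\ge-C$. On $[t_1,T]$, $Z'$ is bounded by \eqref{Ric} and \eqref{Ybd}. This proves the estimates for $Z'$ and $Z$.

They imply $0<\alpha-Y\le Ce^{ct}$, hence $\psi\simeq\psi(T)e^{\beta t}$. Finally, $\psi(T)\simeq1$ by $\int\varrho=1$ and \eqref{Ybd}.
\end{proof}

\section{Nonlinear weighted Poincar\'e inequalities}

This section proves the following inequality.

\begin{theorem}\label{TPoin}
For every $u=\phi f\in X$,
\[
E(u)\ge cL^p\Theta\inf_{c_0\in\R}\iint|V(f)-V(c_0)|^2\varrho\,dt\,d\omega .
\]
\end{theorem}

For $p<2$ we need two pointwise estimates.

\begin{lemma}\label{Lpt}
Let $p<2$, $f,c_0\in\R$, $g\ge0$, $\lambda>0$ and $0<\varepsilon\le1$. Put $r=|f-c_0|$ and $\Psi(r)=(|c_0|+r)^{p-2}r^2$, so that $\Psi(r)\simeq|V(f)-V(c_0)|^2$. Then
\begin{gather}
0\leq\Psi'(r)g\le2\varepsilon\Psi(r)+4\varepsilon^{-1}(|f|+g)^{p-2}g^2,\label{abs}\\
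\lambda^2(|Y|+\lambda)^{p-2}(|f|+g)^{p-2}g^2\le\mathcal E(f,\lambda g).\label{fac}
\end{gather}
\end{lemma}

\begin{proof}
We have $0\leq\Psi'(r)\le2(|c_0|+r)^{p-2}r$, and the right side increases in $r$. If $g\le\varepsilon r$, then \eqref{abs} is clear. Otherwise replace $r$ by $g/\varepsilon$ and use $|f|+g\le2(|c_0|+g/\varepsilon)$. Inequality \eqref{fac} follows from $|Y||f|+\lambda g\le(|Y|+\lambda)(|f|+g)$.
\end{proof}

\begin{lemma}\label{LHardy}
Let $W>0$ be integrable and $t_0\in\R$. Assume one of the following:
\begin{itemize}
\item[(a)] $p\ge2$ and $\widehat W(t)\,\big|\int_{t_0}^t(|Y|^{p-2}\psi)^{-1}\big|\le C$ for all $t$;
\item[(b)] $p<2$, and there is a function $\lambda>0$ with $\widehat W\le CW/\lambda$ and $W\le C\lambda^2(|Y|+\lambda)^{p-2}\psi$.
\end{itemize}
Then for all $f\in C_0^1(\R)$,
\[
\int|V(f)-V(f(t_0))|^2W\,dt\le C\int\mathcal E(f,|f'|)\psi\,dt .
\]
\end{lemma}

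\begin{proof}
By Muckenhoupt's criterion \cite{Mu}, (a) implies $\int|h-h(t_0)|^2W\le4C\int|h'|^2|Y|^{p-2}\psi$ for all $h\in C^1(\R)$. Take $h=V(f)$.

In case (b), let $c_0=f(t_0)$ and $g=|f'|/\lambda$. By Fubini's theorem,
\[
\int\Psi(r)W\le\int\Psi'(r)|f'|\widehat W\le C\int\Psi'(r)gW .
\]
Apply \eqref{abs} with a small $\varepsilon$, absorb the first term, and use \eqref{fac}.
\end{proof}

\begin{lemma}\label{LW}
There are $t_0$ and $W$ satisfying the hypothesis of Lemma \ref{LHardy} such that
\[
W\ge cL^{p-1}\varrho,\qquad \int\min\{W,w\}\ge c\int w .
\]
Moreover,
\begin{equation}\label{wbd}
c\ell^2L^{p-2}\le\int w\le C\max\{1,\ell\}^2L^{p-2},\qquad \int\chi^2\varrho\ge c .
\end{equation}
\end{lemma}

\begin{proof}
In Steps 1 and 2 we assume $L\ge L_0$, use the notation of Lemma \ref{Llarge}, and put $\zeta=1+e^t$. By \eqref{Ybd}, $|Y|\simeq L\zeta$ outside $\mathcal N$ and $\Lambda\ge c\sqrt L\,\zeta$ everywhere. On $\mathcal N$ we have $|Y-\eta|\ge cL$. On $\mathcal G$ we have $\chi\simeq1$, $\varrho\simeq\psi$ and $w\simeq\ell^2L^{p-2}\psi$, which gives the lower bounds in \eqref{wbd}.

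{\bf Step 1.} Let $L\ge L_0$ and $p\ge2$. Take $W=L^{p-1}\varrho$. Outside $\mathcal N$,
\[
(|Y|^{p-2}\psi)^{-1}\le CL\zeta^2/W\le CW/\widehat W^2=C\big|(1/\widehat W)'\big| ,
\]
so this set contributes at most $C$ to the product in (a).

If $s\in\mathcal N$ lies between $t_0$ and $t$, then Lemma \ref{Llarge}(ii) and (iii) give
\[
\widehat W(t)\le\widehat W(s)\le CL^{p-2}e^{ms}\psi(s)\le CL^{-1}|Z'(s)|\psi(s).
\]
Since $Y$ is monotone, $\mathcal N$ contributes at most
\[
CL^{-1}\int_{\mathcal N}|Y|^{2-p}|Z'|\le CL^{-1}\int_{\mathcal N}|Y'|\le C .
\]
This proves (a). By H\"older's inequality and $\int|Y|^p\psi=H^p$, we have $\int w\le C\ell^2L^{p-2}$. Since $w\le CW$ on $\mathcal G$, the claim on $\min\{W,w\}$ follows.

{\bf Step 2.} Let $L\ge L_0$ and $p<2$. Take $\lambda=\sqrt L\,\zeta$ and $W=\lambda^2(|Y|+\lambda)^{p-2}\psi$. Then $W\ge w$ because $\lambda\ge\ell$, and
\[
cL^{p-1}\zeta^p\psi\le W\le CL^{p-1}\zeta^p\psi+CL^{p/2}\psi\mathbf 1_{\mathcal N}.
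\]
On $\mathcal N$ we have $\psi\le C|\psi'|/L$, and $\psi$ is monotone on each side of $t_0$. Hence
\[
\widehat W\le CL^{p-1}\zeta^p\psi/\Lambda+CL^{p/2-1}\psi\mathbf 1_{\{t\le T\}}\le CW/\lambda,
\]
where we used $p/2-1\le p-3/2$. This proves (b). Finally,
\[
\int w\le C\ell^2L^{p-2}+\ell^p\int_{\mathcal N}\psi\le C\max\{1,\ell\}^2L^{p-2}.
\]

{\bf Step 3.} Let $L\le L_0$ and take $t_0=T$. For $t>T$ put $W=e^{pt}\psi$ and $\lambda=e^t$. By \eqref{Ybd}, $|Y|\simeq\lambda$ and $\widehat W\le CW/\lambda$. On this half-line, (b) follows at once and (a) follows as in Step 1. Also $\varrho+w\le CW$ there. The interval $[T,T+1]$ gives the lower bounds in \eqref{wbd}.

For $t<T$ put $\tau=1+T-t$ and $y=\alpha+e^{mt/(p-1)}$. By Lemma \ref{Lsmall}, $|Y|\le Cy$ and $\psi\simeq e^{\beta t}$. Since $\ell$ is bounded, $\ell^p\chi\le C\tau^{-p}$ and $\ell^2\chi\le C\tau^{-2}$.

If $p<2$, take $W=\tau^{-p}\psi$ and $\lambda=\beta+1/\tau$. Then $\widehat W\le CW\min\{\tau,1/\beta\}\le CW/\lambda$. Also $|Y|\le C\lambda$ and $W\le\lambda^p\psi$. So (b) holds.

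If $p\ge2$, take $W=\tau^{-2}y^{p-2}\psi$. The function $y^{p-2}\psi$ is comparable to a nondecreasing one. So the product in (a) is at most
\[
C\tau^{-1}\int_t^T(y/|Y|)^{p-2}.
\]
By Lemma \ref{Lsmall} there is $c_1>0$ such that $|Y|<c_1y$ forces $\alpha^{p-1}\simeq e^{mt}$. On the set $J$ where $|Y|<c_1y$ we thus have $y\simeq\alpha$ and $|Z'|\simeq\alpha^{p-1}$. If $J$ is nonempty, it contributes at most $C\alpha^{-1}\int_J|Y'|\le C$ to the integral. Its complement contributes at most $C\tau$. So (a) holds.

In both cases $\varrho+w\le CW$ on $\R$ and $\int W\le C$. This proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TPoin}]
By density we may assume that $u$ is a test function. Let $h=V(f)$ and $h_0=h(t_0,\cdot)$. By \eqref{simp} and Lemmas \ref{LHardy} and \ref{LW},
\begin{equation}\label{rad}
\iint|h-h_0|^2W\,dt\,d\omega\le CE(u).
\end{equation}
We claim that for each $t$, the variance on the sphere satisfies
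\begin{equation}\label{ang}
\ell^2(|Y|+\ell_p)^{p-2}\Var h(t,\cdot)\le C\int\mathcal E(f,|Df|)\,d\omega .
\end{equation}
Recall that $|\gamma|\ell\le\sqrt{N-1}$. For $p\ge2$, \eqref{ang} follows from $(N-1)\Var h\le\int|\nabla_\omega h|^2d\omega$.

For $p<2$ we use a standard consequence of L\'evy's isoperimetric inequality: if $F\in C^1(\mathbb S^{N-1})$ has median $0$, then $\sqrt{N-1}\int|F|\,d\omega\le C\int|\nabla_\omega F|\,d\omega$ with an absolute constant. Let $c_0$ be a median of $f(t,\cdot)$ and take $F=\operatorname{sgn}(f-c_0)\Psi(r)$, where $r=|f-c_0|$. With $g=|\nabla_\omega f|/(|\gamma|\ell)$ we obtain $\int\Psi(r)\,d\omega\le C\int\Psi'(r)g\,d\omega$. Now \eqref{abs}, and \eqref{fac} with $\lambda=\ell$, give \eqref{ang}.

Multiply $\Var h_0\le2\Var h(t,\cdot)+2\int|h-h_0|^2d\omega$ by $\min\{W,w\}$ and integrate in $t$. By \eqref{rad}, \eqref{ang} and Lemma \ref{LW},
\[
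L^p\Theta\Var h_0\le CE(u).
\]
By \eqref{wbd}, $L^p\Theta\varrho\le CL^{p-1}\varrho\le CW$. Combining the last display with \eqref{rad} proves the theorem.
\end{proof}

\section{Optimal stability estimates--Proofs of Theorems \ref{Tmain} and \ref{Tnorm}}

For $u,v\in X$ put
\[
A_v=\int\Rp(Dv,Du)\,d\mu,\quad B_v=\int\Rp(v,u)e^{pt}d\mu,\quad M_v=\int\Rp(v,u)e^{mt}d\mu .
\]
If $v$ is a multiple of $\phi$, it minimizes $E$, so $E(v)=0$ and $E'(v)=0$. Therefore
\begin{equation}\label{Breg}
\theta H^{-p}E(u)+M_v=\theta H^{-p}A_v+(1-\theta)B_v .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Part (iii) is \eqref{wbd}. Write $\bar\delta=\delta/(1+\delta)$.

{\bf Step 1.} Normalize $u$ by $A(u)=H^p$ and $B(u)=1$. Then $M(u)=1/(1+\delta)$ and $\theta H^{-p}E(u)=\bar\delta$. Theorem \ref{TPoin} gives $v=c_0\phi$ with $M_v\le C\bar\delta/\Theta$. Since $\Theta\le C$, \eqref{Breg} yields
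\begin{equation}\label{all}
H^{-p}A_v+B_v+M_v\le C\bar\delta/\Theta .
\end{equation}
By \eqref{equiv}, this gives both lower bounds in (i).

{\bf Step 2.} We prove
\begin{equation}\label{up}
\frac{\delta(u)+d(u)^2}{1+\delta(u)}\le C\mathcal D(u)^2,
\end{equation}
which contains the upper bound in (i). As $d\le1$, we may assume $\mathcal D(u)^2<1/4$. Take any $v\in\mathcal U$ for which the expression $\Delta$ under the infimum in $\mathcal D(u)^2$ is less than $1/4$. After translating and multiplying both functions, $v=\phi$.

The triangle inequality in $L^2$ gives $A(u)\simeq H^p$ and $B(u)\simeq1$. Hence $M(u)(1+\delta)\simeq1$. By \eqref{AMGM} and \eqref{Breg}, $M(u)\delta+M_v\le C\Delta$. This proves \eqref{up}.

{\bf Step 3.} By \eqref{up}, part (ii) follows once we find $u\notin\mathcal U$ with $\delta(u)\le C\Theta\,d(u)^2$. If $\ell=\sqrt L$, then $\Theta\ge c/L$ and we take $u_0$ from Lemma \ref{Ltest}.

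Otherwise $|\gamma|\ell=\sqrt{N-1}$. Let $g=\sin(\sqrt{N-1}\,\omega_1)$. Its variance is bounded below by an absolute constant, since it is positive for each $N$ and $\sqrt{N-1}\,\omega_1$ converges in law to a Gaussian. Take
\[
u=\phi f,\qquad f=1+\varepsilon\chi g,\qquad 0<\varepsilon\le1/2 .
\]
A cutoff argument shows that $u\in X$, because $\int\chi^p\psi<\infty$. Since optimizers are radial, \eqref{wbd} gives
\[
M(u)d(u)^2\ge\int\Var V(f(t,\cdot))\,\varrho\,dt\ge c\varepsilon^2 .
\]
On the other hand $|Df|\le2\varepsilon\ell\chi$, so
\[
E(u)\le C\varepsilon^2\ell^2\int(|Y|+\varepsilon\ell\chi)^{p-2}\chi^2\psi\,dt .
\]
If $p\ge2$, take $\varepsilon$ sufficiently small. If $p<2$, take $\varepsilon=1/2$ and use $|Y|+\ell\chi\ge\chi(|Y|+\ell)$. In both cases $E(u)\le C\varepsilon^2L^p\Theta$, and \eqref{AMGM} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tnorm}]
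{\bf Step 1.} For $p\ge2$, \eqref{equiv} gives $|\xi-\xi'|^p\le C|V(\xi)-V(\xi')|^2$. For $p<2$, \eqref{equiv} and H\"older's inequality give
\[
\|F_1-F_2\|_p^2\le C\|V(F_1)-V(F_2)\|_2^2\,(\|F_1\|_p+\|F_2\|_p)^{2-p}
\]
on any measure space. Since $0\in\mathcal U$, the relevant norms of an almost minimizing $v$ are at most $C$ times those of $u$. Hence $\mathcal D_p^{\max\{2,p\}}\le C\mathcal D^2$ and $d_p^{\max\{2,p\}}\le Cd^2$. This proves both estimates, except for the logarithm when $p>2$.

From now until the end of the paper, constants may depend on all the parameters.

{\bf Step 2.} Let $p>2$. Since $d_p\leq1$ and $\Phi$ is bounded on $[0,1]$, we may assume that $\delta=\delta(u)>0$ is small. Take $u$ and $v=c_0\phi$ as in \eqref{all}, so that $|c_0|\simeq1$. Then $z=u-v$ satisfies
\begin{equation}\label{zbd}
A(z)+B(z)+\int\phi^{p-2}z^2e^{mt}d\mu\le C\delta .
\end{equation}
For $R\ge1$ let $\Omega=(-2p\theta R/m,R)\times\mathbb S^{N-1}$. By \eqref{emb} and \eqref{zbd}, the complement of $\Omega$ contributes at most $Ce^{-p\theta R}\delta$ to $M(z)$.

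On $\Omega$, the function $\phi$ and all the weights lie between $\exp(-Ce^R)$ and $\exp(Ce^R)$, by \eqref{Ybd}. The Sobolev embedding $W^{1,p}(\Omega)\subset L^q(\Omega)$ holds for some $q>p$, uniformly in $R$. So \eqref{zbd} gives, in unweighted norms,
\[
\|z\|_{L^2(\Omega)}\le\exp(Ce^R)\delta^{1/2},\qquad \|z\|_{L^q(\Omega)}\le\exp(Ce^R)\delta^{1/p}.
\]
As $2<p<q$, interpolation yields $\kappa>0$ with
\[
M(z)\le\exp(Ce^R)\delta^{1+\kappa}+Ce^{-p\theta R}\delta .
\]
Choose $e^R=c_1\log(1/\delta)$ with $c_1$ small. Then $d_p^p\le C\delta(\log(1/\delta))^{-p\theta}$. If $\delta\le d_p^{p/2}$, this gives $\delta\ge c\Phi(d_p)$. If $\delta>d_p^{p/2}$, that bound is immediate.

{\bf Step 3.} For optimality take $u=\phi+\varepsilon z$, where $z\neq0$ is a test function with zero spherical means. Subtracting the spherical mean annihilates $\mathcal U$, and is an operator of norm at most $2$ for $B^{1/p}$ and $M^{1/p}$. So, when $\varepsilon z$ is small in $X$,
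\[
d_p(u)^p\simeq\varepsilon^pM(z),\qquad \mathcal D_p(u)^p\ge c\varepsilon^pB(z),\qquad 0<\delta(u)\le C(A_\phi+B_\phi).
\]
The last bound comes from \eqref{AMGM} and \eqref{Breg}.

If $p\le2$, fix $z$ supported in $\{t>T\}$. Then $\delta(u)=O(\varepsilon^2)$, as required.

If $p>2$, fix $0\ne g\in C_0^\infty(0,1)$ and take $z=e^{(\eta-1)R}g(t-R)\omega_1$ with $R\to\infty$. Then $A(z)\le C$, $B(z)\simeq1$ and $M(z)\simeq e^{-p\theta R}$. By \eqref{Ybd} there is $c_2>0$ such that
\[
A_\phi+B_\phi\le C\varepsilon^p+C\int_R^\infty(|Y|^p+e^{pt})\psi\,dt\le C\varepsilon^p+C\exp(-c_2e^R).
\]
Choose $\varepsilon^p=\exp(-c_2e^R)$. Then $\delta(u)\le C\varepsilon^p$ and $\log(e/d_p(u))\simeq e^R$. Hence $\Phi(d_p(u))\simeq\varepsilon^p$, and also $\mathcal D_p(u)^p\ge c\varepsilon^p$.
\end{proof}

\section{The sharp local stability constant--Proof of Theorem \ref{Tloc}}

Here $n=p(1-\eta)\ge p$, $H=(n-1)/p$, and $\phi$ is a multiple of $\exp(-He^t)$. Put $s=(n-1)e^t$. Then
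\[
d\nu:=\varrho\,dt\,d\omega=\frac{s^{n-2}e^{-s}}{\Gamma(n-1)}\,ds\,d\omega,\qquad |Y|^{p-2}\psi=\frac{pH^{p-1}}s\varrho .
\]
By \eqref{AMGM},
\begin{equation}\label{SE}
S\,M(u)\delta(u)\le\frac{|\gamma|}pH^{1-p}E(u),\quad\text{with equality if $u$ is balanced.}
\end{equation}
Define
\[
Q(g)=\int\Big(s\,g_s^2+\frac{|\nabla_\omega g|^2}{(p-1)\gamma^2s}\Big)d\nu .
\]
If $V(f)=1+\varepsilon g$, the second order Taylor term of the identity in \eqref{simp} is
\begin{equation}\label{Tay}
2(p-1)H^{p-1}\varepsilon^2Q(g).
\end{equation}
The form $Q$ is analyzed as in \cite{DLLN}.

\begin{lemma}\label{Lspec}
Let $g\in L^2(\nu)$ satisfy $Q(g)<\infty$ and $\int g\,d\nu=0$. Then $Q(g)\ge\min\{1,\sigma\}\int g^2d\nu$. If also $\int gs\,d\nu=0$, then $Q(g)\ge\min\{2,\sigma\}\int g^2d\nu$. The last constant is sharp among smooth $g$ that are constant near each end of the cylinder.
\end{lemma}

\begin{proof}
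The spherical mean of $g$ and the remainder are orthogonal for $Q$ and in $L^2(\nu)$. On radial functions, $Q$ is diagonalized by the Laguerre polynomials $P_k=L_k^{(n-2)}$, with eigenvalues $k=0,1,2,\dots$. The boundary terms $s^{n-1}e^{-s}P_k'g$ vanish at both ends, since their limits exist and $g\in L^2(\nu)$.

If $g$ has zero spherical means, the Poincar\'e inequality on the sphere and an integration by parts give
\[
Q(g)\ge\int\Big(sg_s^2+\sigma(\sigma+n-2)\frac{g^2}s\Big)d\nu=\int s\Big(g_s-\frac{\sigma g}s\Big)^2d\nu+\sigma\int g^2d\nu .
\]
Cutoffs in $\log s$ justify the integration by parts, because $\int g^2s^{-1}d\nu<\infty$.

For sharpness, truncate $P_2$ or $s^\sigma\omega_1$, and restore the two orthogonality conditions by a small compactly supported correction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tloc}]
{\bf Step 1.} For $p\ge2$, convexity of $r\mapsto r^{p/2}$ gives $\Rp(\xi,\xi')\ge\frac p2|\xi|^{p-2}|\xi'-\xi|^2$. Hence
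\[
E(u)\ge2H^{p-1}Q(V(f))\ge2H^{p-1}\min\{1,\sigma\}\Var_\nu V(f)
\]
for test functions. The resulting inequality extends to $X$ by density. Applied to balanced $u$, it gives the global estimate by \eqref{SE}.

{\bf Step 2.} Let $p>1$. Let $g$ be smooth, constant near each end, orthogonal to $1$ and $s$, and of norm one in $L^2(\nu)$. Define $u\in X$ by $V(u/\phi)=1+\varepsilon g$. The functions $V(v/\phi)$ with $v\in\mathcal U$ are the multiples of the unit vectors
\[
F_r=e^{(n-1)r/2}\exp\big((1-e^r)s/2\big),\qquad r\in\R .
\]
We have $\int F_r\,d\nu=(\cosh(r/2))^{1-n}$, and $|\int gF_r\,d\nu|\le C\min\{1,r^2\}$ by orthogonality. So for small $\varepsilon$ the maximum of $|\int(1+\varepsilon g)F_r\,d\nu|$ is $1$, and $M(u)d(u)^2=\varepsilon^2$. Now \eqref{SE}, \eqref{Tay} and Lemma \ref{Lspec} show that the limit is at most the stated value.

{\bf Step 3.} For the lower bound it suffices to consider balanced $u_j=\phi f_j$ with $0<d(u_j)\to0$ and $\delta(u_j)\le Cd(u_j)^2$. By Theorem \ref{TPoin},
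\[
M(u_j)d(u_j)^2\le\varepsilon_j^2:=\Var_\nu V(f_j)\le CM(u_j)\delta(u_j).
\]
So after multiplying $u_j$ by a constant, we can write $V(f_j)=1+\varepsilon_jg_j$, where
\[
\int g_j\,d\nu=0,\qquad \int g_j^2d\nu=1,\qquad \varepsilon_j\to0,\qquad E(u_j)=O(\varepsilon_j^2).
\]
We show that a subsequence of $g_j$ converges in $L^2(\nu)$.

By \eqref{Breg}, $A_\phi+B_\phi=O(\varepsilon_j^2)$. Since $\phi'$ does not vanish, $z_j=(f_j-1)/\varepsilon_j$ is bounded in $W^{1,q}_{\rm loc}$, with $q=\min\{2,p\}$. Along a subsequence, $z_j$ converges weakly and almost everywhere to a function that we call $\frac2pg$. Then $g_j\to g$ almost everywhere.

If $p\ge2$, then $g_j$ is bounded in $W^{1,2}_{\rm loc}$ by \eqref{simp}. If $p<2$, then $\varepsilon_j^{-2}\Psi(|f_j-1|)\simeq g_j^2$ is bounded in $W^{1,1}_{\rm loc}$, by \eqref{simp} and by \eqref{abs} with $c_0=1$. In both cases the Sobolev embedding makes $g_j^2$ locally equi-integrable.

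To control the ends, use the weight $W$ from Step 3 of the proof of Lemma \ref{LW}. That step applies to any $L$ if constants may depend on $L$. Inequality \eqref{rad} extends to $X$ by Fatou's lemma. With $W\ge c\varrho$ and $\int W<\infty$, it gives $\iint g_j^2W\le C$. We have $W/\varrho\to\infty$ as $t\to-\infty$, and $W=e^t\varrho$ for $t>T$. Hence $g_j\to g$ in $L^2(\nu)$, and $\int g_j^2e^td\nu\le C$.

{\bf Step 4.} Since $u_j$ is balanced,
\[
\int(1+\varepsilon_jg_j)^2(e^t-1)\,d\nu=B(u_j)-M(u_j)=M(u_j)\delta(u_j)=O(\varepsilon_j^2).
\]
As $\int(e^t-1)\,d\nu=0$, the unit vector $g$ is orthogonal to $1$ and $s$.

Let $K$ be compact, and let $K_j\subset K$ be the set where $|f_j-1|+|Df_j|\le\sqrt{\varepsilon_j}$. Then $|K\setminus K_j|\to0$, so $\mathbf 1_{K_j}Dz_j\rightharpoonup\frac2pDg$ in $L^q(K)$. The first integrand in \eqref{simp} is nonnegative everywhere. On $K_j$ it equals $1+o(1)$ times its second order Taylor term. By weak lower semicontinuity, and letting $K$ exhaust the cylinder,
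\[
\liminf_{j\to\infty}\varepsilon_j^{-2}E(u_j)\ge2(p-1)H^{p-1}Q(g)\ge2(p-1)H^{p-1}\min\{2,\sigma\}.
\]
Since $M(u_j)d(u_j)^2\le\varepsilon_j^2$, the equality in \eqref{SE} completes the proof.
\end{proof}

\end{document}
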